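\documentclass{article}

\usepackage[hidelinks]{hyperref}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\st}{\,:\,}
\newcommand{\hdim}{\dim_{\mathcal{H}}}
\newcommand{\fdim}{\dim_{\mathrm{F}}}
\newcommand{\hypK}{\mathbf{K}}
\newcommand{\hypF}{\mathbf{F}}
\newcommand{\hypU}{\mathbf{F}_U}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\re}{\operatorname{Re}}

\title{The effective complexity of Hausdorff and Fourier dimension\\ without Kaufman's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

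\maketitle

\begin{abstract}
We give a short proof of a theorem of Marcone and Valenti. Among the compact or closed subsets of $[0,1]^d$ or $\RR^d$, having Hausdorff or Fourier dimension $>p$ is $\Sigma^0_2$-complete, while having dimension $\ge q$ and being Salem are $\Pi^0_3$-complete. The original proof rests on an effective version of Kaufman's construction of Salem sets. We replace it with two sets defined by conditions on binary digits. The argument is the same for every $d$, covers all computable thresholds $0\le p<d$ and $0<q\le d$, and also gives the Weihrauch degree of the two dimensions.
\end{abstract}

{\renewcommand{\thefootnote}{}\footnotetext{2020 \textit{Mathematics Subject Classification}: Primary: 03D78; Secondary: 03D55, 28A78, 42B10.}}

\tableofcontents

\section{Introduction}

Hausdorff dimension measures a subset of $\RR^d$ by how economically it can be covered, and Fourier dimension by how fast the Fourier transform of a measure on it can decay. For a closed set the second is at most the first, and the set is called \textit{Salem} when they agree.

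Marcone and Valenti located the family of closed Salem sets, and the families defined by a lower bound on either dimension, in the Borel hierarchy \cite{MVSalem} and then in the lightface hierarchy \cite{MVEff}. This answered a question of Slaman. The hardness proofs in \cite{MVEff} need computable Salem sets of prescribed dimension. These are obtained by making effective the estimates in Kaufman's theorem on well approximable numbers \cite{Kaufman}. The construction is then interleaved with a shrinking procedure, and countably many copies of the result are glued together. A theorem of Gatesoupe \cite{Gatesoupe} transfers the reductions to $\RR^d$, but only for thresholds between $d-1$ and $d$. The upper bounds use Frostman's lemma and the computable compactness of hyperspaces and of spaces of measures. There are other deterministic constructions of Salem sets in $\RR^d$, based on algebraic number theory \cite{FH} or on Weil's bound \cite{LSX}.

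The point of this paper is that no Salem set of intermediate dimension has to be built. The two dimensions can be treated by different sets, and a set of positive Lebesgue measure is Salem iff its Fourier dimension is $d$. It is therefore enough to control the Fourier dimension of sets of positive measure, for which integration by parts suffices. We fix a sequence of blocks of binary positions, and consider the set $H$ of points whose digits vanish on every block and the set $F$ of points whose digits vanish on no block. Both $\hdim(H)$ and $\fdim(F)$ are lower limits that can be read off the lengths of the blocks, and each reduction becomes a one-line formula. For the upper bounds, we observe that smallness in either sense has finite witnesses, namely finite covers and trigonometric polynomials.

Neither kind of set is new. The set $H$ and its dimension are classical (see \cite[Ch.\ 1]{BP}). For $d=1$, sets like $F$ were used by Ekstr\"om, Persson and Schmeling \cite[Ex.\ 7 and 8]{EPS}, who bounded their Fourier dimension from above. Lemma~\ref{lem:upper} sharpens their test function argument \cite[Lem.\ 6]{EPS}, and Lemma~\ref{lem:lower} supplies the matching lower bound. That the two dimensions of a subset of the line are subject to no constraint other than $\fdim\le\hdim$ is a theorem of K\"orner \cite{Korner}.\smallskip

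Section~\ref{sec:background} fixes the notation, and Section~\ref{sec:blocks} computes the dimensions of $H$ and $F$. Section~\ref{sec:complexity} proves the main result, Theorem~\ref{thm:main}. For $X=[0,1]^d$ or $X=\RR^d$, and for computable $p$ and $q$, it reads as follows:
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|}
\hline
$0\le p<d$ & $\{A\in\hypK(X)\st \hdim(A)>p\}$ & $\Sigma^0_2$-complete\\
$0<q\le d$ & $\{A\in\hypK(X)\st \hdim(A)\ge q\}$ & $\Pi^0_3$-complete\\
$0\le p<d$ & $\{A\in\hypK(X)\st \fdim(A)>p\}$ & $\Sigma^0_2$-complete\\
$0<q\le d$ & $\{A\in\hypK(X)\st \fdim(A)\ge q\}$ & $\Pi^0_3$-complete\\
\hline
\multicolumn{2}{|c|}{$\{A\in\hypK(X)\st A\text{ is Salem}\}$} & $\Pi^0_3$-complete\\
\hline
\end{tabular}
\end{center}
Here $\hypK(X)$ is the hyperspace of compact sets, and the same holds for closed sets. This is the main theorem of \cite{MVEff}, including the thresholds $p<d-1$ and $q\le d-1$, which the reductions given there do not reach. (The effective Kaufman theorem and the Salem-valued reductions of \cite{MVEff} are neither used nor reproved.) In Section~\ref{sec:weihrauch} we recover the Weihrauch degree of the dimension maps.

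\section{Background}\label{sec:background}

We fix $d\ge1$. A \textit{rational ball} is an open ball $B(x,r)$ with rational center and radius. We write $a\lesssim b$ if $a\le Cb$, where $C$ may depend on $d$ and on the functions, measures and exponents that have been fixed, but not on scales, points or frequencies.

\subsection{The two dimensions}

Let $A\subset\RR^d$ be closed and let $\Prob(A)$ be the set of Borel probability measures supported on $A$. For $s>0$, the Hausdorff measure $\mathcal H^s(A)$ is zero iff, for each $\varepsilon>0$, $A$ is covered by countably many rational balls whose radii satisfy $\sum_j r_j^s<\varepsilon$. We put $\widehat\mu(\xi):=\int e^{-2\pi i\xi\cdot x}\,d\mu(x)$, and similarly for functions. With the convention $\sup\emptyset=0$,
\begin{align*}
\hdim(A)&:=\sup\{s\in(0,d]\st \mathcal H^s(A)>0\},\\
\fdim(A)&:=\sup\{s\in(0,d]\st(\exists\mu\in\Prob(A))(|\widehat\mu(\xi)|\lesssim|\xi|^{-s/2})\}.
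\end{align*}
Since $|\widehat\mu|\le1$, we may replace $|\xi|$ by $1+|\xi|$ in the last line. We need two textbook facts about dimension (see \cite{BP,Mattila}). The first is the inequality $\fdim(A)\le\hdim(A)$. The second is the \textit{mass distribution principle}: if $\mu\in\Prob(A)$ and $\mu(B(x,r))\lesssim r^s$ for $0<r\le1$, then $\hdim(A)\ge s$. In particular, $\hdim(A)=d$ if $A$ has positive Lebesgue measure.

\subsection{Hyperspaces and lightface classes}

We follow the conventions of \cite{MVEff}; see \cite{Weihrauch} for computable analysis. Let $X$ be $[0,1]^d$ or $\RR^d$. We consider three represented spaces.
\begin{itemize}
\item In $\hypU(X)$, a closed set is named by a list of rational balls exhausting its complement.
\item In $\hypF(X)$, a name also lists all the rational balls that meet the set.
\item In $\hypK(X)$, a compact set is named by a sequence of finite sets of rational points, the $n$-th of which is within $2^{-n}$ of it in the Hausdorff metric.
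\end{itemize}
The inclusions
\begin{equation}\label{eq:chain}
\hypK([0,1]^d)\hookrightarrow\hypK(X)\hookrightarrow\hypF(X)\hookrightarrow\hypU(X)\hookrightarrow\hypU(\RR^d)
\end{equation}
are computable. So it suffices to prove hardness in the first space and upper bounds in the last.

A subset of a represented space is $\Sigma^0_1$ if membership is semidecidable from names. The $\Sigma^0_{n+1}$ sets are the computable unions of differences of $\Sigma^0_n$ sets, and the $\Pi^0_n$ sets are the complements of the $\Sigma^0_n$ sets. A set is \textit{$\Gamma$-hard} if every $\Gamma$ subset of $\NN^\NN$ is its preimage under a computable map, and \textit{$\Gamma$-complete} if it also belongs to $\Gamma$. The standard sets
\[
Q_2:=\{x\in2^\NN\st(\forall^\infty k)(x(k)=0)\},\qquad
P_3:=\{x\in2^{\NN\times\NN}\st(\forall i)(\forall^\infty k)(x(i,k)=0)\},
\]
where $\forall^\infty$ means ``for all but finitely many'', are $\Sigma^0_2$-complete and $\Pi^0_3$-complete respectively (the proofs in \cite[Sec.\ 23.A]{Kechris} are effective).

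\section{The dimension of sets defined by blocks of zeros}\label{sec:blocks}

An \textit{expansion} of $x\in[0,1]^d$ is a sequence $w=(w_n)_{n\ge1}$ in $\{0,1\}^d$ with $x=\sum_n2^{-n}w_n$. Its first $n$ digits determine a closed dyadic cube of side $2^{-n}$ containing $x$. We say that $w$ \textit{vanishes on} a set $Z$ of positions if $w_n=(0,\dots,0)$ for all $n\in Z$.

\begin{definition}\label{def:sets}
Let $(m_k)_{k\ge3}$ be integers with $k\le m_k\le k!-(k-1)!$, so that the blocks
\[ Z_k:=\{n\st k!-m_k<n\le k!\} \]
are pairwise disjoint. We define
\begin{align*}
H&:=\{x\in[0,1]^d\st\text{some expansion of $x$ vanishes on every }Z_k\},\\
F&:=\{x\in[0,1]^d\st\text{some expansion of $x$ vanishes on no }Z_k\}.
\end{align*}
\end{definition}

Both sets are compact, being continuous images of closed sets of digit sequences. We begin with the classical computation.

\begin{lemma}\label{lem:H}
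$\hdim(H)=d\liminf_k(1-m_k/k!)$.
\end{lemma}
\begin{proof}
Call a position \textit{free} if it lies in no block, and let $a(n)$ count the free positions up to $n$. The set $H$ is covered by $2^{da(n)}$ cubes of side $2^{-n}$, so $\hdim(H)\le d\liminf_n a(n)/n$. Choosing the free digits independently and uniformly defines $\mu\in\Prob(H)$ with $\mu(B(x,2^{-n}))\le3^d2^{-da(n)}$, and the mass distribution principle gives the opposite inequality.

The ratio $a(n)/n$ does not decrease at free positions and does not increase along a block. Hence its lower limit can be computed along $n=k!$, where $0\le k!-m_k-a(k!)\le(k-1)!$.
\end{proof}

To study $F$, put
\[ R_k:=2^{k!},\qquad \delta_k:=2^{-m_k},\qquad N_k:=\delta_kR_k,\qquad \lambda:=2d\liminf_k m_k/k!. \]
The \textit{$k$-holes} are the cubes $z+[0,1/R_k]^d$ with $z\in N_k^{-1}\ZZ^d$. They fill a proportion $\delta_k^d$ of space. An expansion vanishes on $Z_k$ iff the cube determined by its first $k!$ digits is a $k$-hole. Therefore $F$ misses the interior of every hole, and contains every point of $[0,1]^d$ that lies in no hole.

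We will show that $\fdim(F)=\min\{d,\lambda\}$. Both inequalities come from the sequence
\begin{equation}\label{eq:key}
\delta_k^dR_k^{s/2}=2^{(s-2dm_k/k!)\,k!/2},
\end{equation}
which is summable if $s<\lambda$ and unbounded if $s>\lambda$.

Fix smooth functions $\phi,\chi\colon\RR^d\to[0,1]$ such that $\phi$ is positive exactly on $(0,1)^d$, while $\chi$ equals $1$ on $[0,1]^d$ and is supported in $[-1,2]^d$. Note that $|\widehat\phi(\xi)|\lesssim(1+|\xi|)^{-d-1}$. We place a copy of each function on every $k$-hole:
\[
\phi_k(x):=\sum_{z\in N_k^{-1}\ZZ^d}\phi(R_k(x-z)),\qquad
\chi_k(x):=\sum_{z\in N_k^{-1}\ZZ^d}\chi(R_k(x-z)).
\]
In each sum the terms have disjoint supports, because $1/N_k\ge8/R_k$.

\begin{lemma}\label{lem:upper}
$\fdim(F)\le\lambda$.
\end{lemma}
\begin{proof}
Let $\mu\in\Prob(F)$ satisfy $|\widehat\mu(\xi)|\lesssim|\xi|^{-s/2}$, where $0<s\le d$. The function $\phi_k$ is zero on $F$ and has the absolutely convergent Fourier series
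\[ \phi_k(x)=\delta_k^d\sum_{j\in\ZZ^d}\widehat\phi(\delta_kj)\,e^{2\pi iN_kj\cdot x}. \]
Integrating against $\mu$ and isolating the term $j=0$, we obtain
\[
0<\widehat\phi(0)\le\sum_{j\ne0}|\widehat\phi(\delta_kj)|\,|\widehat\mu(-N_kj)|
\lesssim R_k^{-s/2}\sum_{j\ne0}|\widehat\phi(\delta_kj)|\,|\delta_kj|^{-s/2}.
\]
As $s/2<d$, the last sum is at most a constant times
\[ \sum_{0<|j|\le1/\delta_k}|\delta_kj|^{-s/2}+\sum_{|j|>1/\delta_k}|\delta_kj|^{-d-1}\lesssim\delta_k^{-d}. \]
Thus the sequence \eqref{eq:key} is bounded, and $s\le\lambda$.
\end{proof}

\begin{lemma}\label{lem:lower}
$F$ has positive Lebesgue measure and $\fdim(F)\ge\min\{d,\lambda\}$.
\end{lemma}
\begin{proof}
The function $f:=\phi\prod_{k\ge3}(1-\chi_k)$ is non-negative and is zero outside $F$. By periodicity, $[0,1]^d\cap\spt(\chi_k)$ has measure at most $(3\delta_k)^d$, and
\[ \sum_{k\ge3}(3\delta_k)^d\le\sum_{k\ge3}3\cdot2^{-k}=\frac34. \]
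So $f=\phi>0$ on a subset of $F$ of measure at least $1/4$, and a multiple of $f\,dx$ belongs to $\Prob(F)$. It remains to prove that $|\widehat f(\xi)|\lesssim|\xi|^{-s/2}$ whenever $0<s<\min\{d,\lambda\}$.

Telescoping the product gives
\[ f=\phi-\sum_{k\ge3}h_k,\qquad\text{where } h_k:=\phi\,\chi_k\prod_{3\le l<k}(1-\chi_l). \]
The smooth function $h_k$ takes values in $[0,1]$ and its support has measure at most $(3\delta_k)^d$. In particular the series converges in $L^1$. Choose $c$ such that $|\partial^r\phi|,|\partial^r\chi|\le c^r$ for $0\le r\le d$ and every coordinate derivative $\partial$. Then $|\partial^r\chi_l|$ and $|\partial^r(1-\chi_l)|$ are at most $(cR_l)^r$, so the Leibniz rule and the multinomial theorem yield
\[ |\partial^dh_k|\le(c+cR_3+\dots+cR_k)^d\le(2cR_k)^d. \]
Hence $\|h_k\|_{L^1}\lesssim\delta_k^d$ and $\|\partial^dh_k\|_{L^1}\lesssim\delta_k^dR_k^d$. We use the first bound directly, and the second after integrating by parts $d$ times in a coordinate where $\xi$ is largest in absolute value. This gives
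\[ |\widehat{h_k}(\xi)|\lesssim\delta_k^d\min\{1,R_k/|\xi|\}^d\le\delta_k^dR_k^{s/2}\,|\xi|^{-s/2}. \]
Since \eqref{eq:key} is summable and $|\widehat\phi(\xi)|\lesssim|\xi|^{-s/2}$, the claim follows.
\end{proof}

The next theorem collects everything that the reductions need.

\begin{theorem}\label{thm:liminf}
From a sequence $t=(t_k)_k$ of rationals in $[0,d]$ one can uniformly compute sets $H_t,F_t\in\hypK([0,1]^d)$ such that
\[ \hdim(H_t)=\fdim(F_t)=\liminf_kt_k\qquad\text{and}\qquad\hdim(F_t)=d. \]
\end{theorem}
\begin{proof}
Given rationals $u_k\in[0,1]$, let $m_k$ be the integer in $[k,k!-(k-1)!]$ closest to $\lfloor u_kk!\rfloor$, so that $m_k/k!-u_k\to0$. Let $H_t$ be the set $H$ obtained from $u_k:=1-t_k/d$, and let $F_t$ be the set $F$ obtained from $u_k:=t_k/(2d)$. The three lemmas give the dimensions.

To compute either set, list the words $w_1\dots w_{k!}$ that satisfy its defining condition on $Z_3,\dots,Z_k$. Each of them extends to a sequence satisfying the condition on all blocks: continue with the digit $(0,\dots,0)$ for $H$, and with $(1,\dots,1)$ for $F$. So the corresponding points $\sum_{n\le k!}2^{-n}w_n$ form a finite set within Hausdorff distance $\sqrt d\,2^{-k!}$ of the set in question.
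\end{proof}

\section{The complexity of dimension bounds and of Salem sets}\label{sec:complexity}

We first prove the upper bounds. The following instance of convex duality provides the finite witnesses for the Fourier dimension.

\begin{lemma}\label{lem:dual}
Let $K\subset\RR^d$ be compact and let $g\colon\RR^d\to[0,\infty)$ be continuous. No $\mu\in\Prob(K)$ satisfies $|\widehat\mu|\le g$ on $\RR^d$ iff there are $\xi_1,\dots,\xi_l\in\QQ^d$ and $c_1,\dots,c_l\in\QQ+i\QQ$ such that $K$ is contained in
\begin{equation}\label{eq:witness}
\Big\{x\in\RR^d\st\re\sum_jc_je^{-2\pi i\xi_j\cdot x}>\sum_j|c_j|\,g(\xi_j)\Big\}.
\end{equation}
\end{lemma}
\begin{proof}
If $K$ is contained in \eqref{eq:witness}, then every $\mu\in\Prob(K)$ satisfies $\re\sum_jc_j\widehat\mu(\xi_j)>\sum_j|c_j|g(\xi_j)$, which rules out $|\widehat\mu|\le g$.

For the converse we may assume $K\ne\emptyset$. Since $\widehat\mu$ and $g$ are continuous, the weakly closed sets $\{\mu\in\Prob(K)\st|\widehat\mu(\xi)|\le g(\xi)\}$ with $\xi\in\QQ^d$ have empty intersection. As $\Prob(K)$ is weakly compact, this is already true for finitely many frequencies $\xi_1,\dots,\xi_l$. Thus the compact convex sets
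\[ \{(\widehat\mu(\xi_1),\dots,\widehat\mu(\xi_l))\st\mu\in\Prob(K)\}\qquad\text{and}\qquad\{z\in\mathbb C^l\st(\forall j)(|z_j|\le g(\xi_j))\} \]
are disjoint. So there is a functional $z\mapsto\re\sum_jc_jz_j$ whose minimum on the first set exceeds its maximum on the second, which is $\sum_j|c_j|g(\xi_j)$. This survives a small perturbation, so we can take $c_j\in\QQ+i\QQ$. Now let $\mu$ range over the Dirac measures at the points of $K$.
\end{proof}

\begin{proposition}\label{prop:upper}
Let $\dim$ be $\hdim$ or $\fdim$. For $A\in\hypU(\RR^d)$ and $p\in[0,d]$, the relation $\dim(A)>p$ is $\Sigma^0_2$, while the relations $\dim(A)\ge p$ and ``$A$ is Salem'' are $\Pi^0_3$.
\end{proposition}
\begin{proof}
For rational $s\in(0,d]$ and $n\ge1$, define a family $\mathcal V_{s,n}$ of open sets as follows.
\begin{itemize}
\item For $\hdim$, take the finite unions of rational balls whose radii satisfy $\sum_jr_j^s<1/n$.
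\item For $\fdim$, take the sets \eqref{eq:witness} with $g(\xi):=n(1+|\xi|)^{-s/2}$.
\end{itemize}
Writing $A_n:=A\cap[-n,n]^d$, we claim that
\begin{equation}\label{eq:normal}
\dim(A)>p\iff(\exists s\in\QQ\cap(p,d])(\exists n)(\forall V\in\mathcal V_{s,n})(A_n\not\subset V).
\end{equation}

For $\hdim$, observe that $\mathcal H^s(A)=0$ iff $\mathcal H^s(A_n)=0$ for all $n$. Since the sets $A_n$ are compact and increasing, this holds iff each $A_n$ is contained in a member of $\mathcal V_{s,n}$.

For $\fdim$, Lemma~\ref{lem:dual} shows that the part of \eqref{eq:normal} beginning with $(\exists n)$ holds iff some compactly supported $\mu\in\Prob(A)$ satisfies $|\widehat\mu(\xi)|\lesssim(1+|\xi|)^{-s/2}$. Compact support is no restriction (cf.\ \cite[Lem.\ 1]{EPS}). Indeed, given any $\mu\in\Prob(A)$ with this decay, pick a smooth compactly supported $\psi\ge0$ with $\int\psi\,d\mu=1$. Then $\widehat{\psi\mu}=\widehat\psi*\widehat\mu$ has the same decay, because $\widehat\psi$ decreases rapidly and $1+|\xi|\le(1+|\xi-\eta|)(1+|\eta|)$. This proves \eqref{eq:normal}.

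In both cases we can enumerate $\mathcal V_{s,n}$, presenting each member $V$ as a c.e.\ union of rational balls, uniformly in $s$ and $n$. Moreover, $A_n\subset V$ iff finitely many of the balls listed for $V$ and for the complement of $A$ cover $[-n,n]^d$. This is semidecidable: search for a subdivision of the cube in which each piece lies in one listed ball. Hence \eqref{eq:normal} is $\Sigma^0_2$.

The remaining claims follow as in \cite{MVEff}. With $r$ ranging over $\QQ\cap[0,d]$,
\begin{align*}
\dim(A)\ge p&\iff(\forall r)(r<p\rightarrow\dim(A)>r),\\
A\text{ is Salem}&\iff(\forall r)(\hdim(A)>r\rightarrow\fdim(A)>r).\qedhere
\end{align*}
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $X$ be $[0,1]^d$ or $\RR^d$, let $\dim$ be $\hdim$ or $\fdim$, and let $p\in[0,d)$ and $q\in(0,d]$ be computable. In each of the spaces $\hypK(X)$, $\hypF(X)$ and $\hypU(X)$:
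\begin{enumerate}
\item $\{A\st\dim(A)>p\}$ is $\Sigma^0_2$-complete;
\item $\{A\st\dim(A)\ge q\}$ is $\Pi^0_3$-complete;
\item $\{A\st A\text{ is Salem}\}$ is $\Pi^0_3$-complete.
\end{enumerate}
\end{theorem}
\begin{proof}
By \eqref{eq:chain} and Proposition~\ref{prop:upper}, only hardness in $\hypK([0,1]^d)$ remains. Each reduction computes a sequence $t$ and outputs a set from Theorem~\ref{thm:liminf}, namely $H_t$ for $\hdim$ and $F_t$ for $\fdim$.

(1) Given $x\in2^\NN$, let $t_k:=d\,(1-x(k))$. Then $\liminf_kt_k$ is $d$ if $x\in Q_2$, and $0$ otherwise.

(2) Fix a computable sequence of rationals $q_k\in[0,d]$ converging to $q$. Given $x\in2^{\NN\times\NN}$, let
\[ t_k:=q_k\Big(1-\max_{i\le k}2^{-i}x(i,k)\Big). \]
The maximum tends to $0$ iff every row of $x$ is eventually zero. Hence $\liminf_kt_k\ge q$ iff $x\in P_3$.

(3) Take $t$ as in (2), with $q=d$. Since $\hdim(F_t)=d$, the set $F_t$ is Salem iff $\fdim(F_t)=d$, that is, iff $x\in P_3$.
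\end{proof}

The reduction in (1) does not depend on $p$, so hardness holds for every real $p\in[0,d)$. For non-computable thresholds, the rest of (1) and (2) holds relative to the threshold, with the same proof. Some such proviso is necessary: by Theorem~\ref{thm:liminf} distinct thresholds define distinct families, and there are only countably many lightface sets.

\section{The Weihrauch degree of the dimension maps}\label{sec:weihrauch}

Theorem~\ref{thm:liminf} also gives the result of \cite[Sec.\ 7]{MVEff}, which for Hausdorff dimension on the line is due to Pauly and Fouch\'e \cite{PF}. We refer to \cite{BGP} for Weihrauch reducibility. We only use the standard fact that $\mathsf{lim}^{[2]}$, the compositional product of two limit operators, is Weihrauch equivalent to the following problem: given a sequence $(x_i)_{i\in\NN}$ in $2^\NN$, find the characteristic function of $J:=\{i\st x_i\notin Q_2\}$. As in \cite{MVEff}, we store the answer in the digits of a dimension.

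\begin{theorem}
The real-valued maps $\hdim$ and $\fdim$, on any of the spaces in \eqref{eq:chain}, are Weihrauch equivalent to $\mathsf{lim}^{[2]}$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:upper}, the questions ``$\dim(A)>r$'' for $r\in\QQ\cap[0,d]$ are uniformly $\Sigma^0_2$, and their answers compute $\dim(A)$.

Conversely, let $(x_i)_{i\in\NN}$ be given, and put $\nu(I):=\sum_{i\in I}3^{-i-1}$ for $I\subset\NN$. Enumerate without repetition, as $(I_k,n_k)_{k\in\NN}$, the pairs $(I,n)$ such that $I\subset\{0,\dots,n\}$ and each $x_i$ with $i\in I$ has at least $n$ ones. Every finite subset of $J$, including the empty one, occurs as $I_k$ infinitely often, while each $i\notin J$ belongs to $I_k$ for only finitely many $k$. Hence $\limsup_k\nu(I_k)=\nu(J)$. For $t_k:=1-\nu(I_k)$ we get
\[ \hdim(H_t)=\fdim(F_t)=1-\nu(J). \]
Finally, $J$ can be computed from $\nu(J)$ digit by digit, since each weight $3^{-i-1}$ is strictly larger than the sum of all later weights.
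\end{proof}

\end{document}
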